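\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\def\C{\mathcal C}
\def\R{\mathbb R}
\def\inidat{\overline\gamma}
\def\gh{\gamma^{\rm h}}
\def\rt{{\mathfrak t}}
\def\eps{\varepsilon}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\step}[1]{\medskip\noindent{\it Step #1}.}

\begin{document}
\title[A direct proof for nonconvex lens-shaped domains]{A direct proof that nonconvex lens-shaped domains shrink homothetically}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Curvature flow, triple junctions, maximum principle}
\subjclass[2020]{Primary 53E10; Secondary 35B40, 35B50.}

\begin{abstract}
Bellettini and Novaga showed that an embedded symmetric lens-shaped network moving by curvature becomes convex and contracts to a point with a self-similar profile. We give a short proof in which no singularities have to be classified. The parameter of the curve, its height and its tangent angle solve one linear equation. Comparing them controls the triple junctions, and the sharp bounds on curvature and length then follow from the maximum principle.
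\end{abstract}

\maketitle

\section{Introduction}

A planar network moves by curvature when each arc has normal velocity equal to its curvature and the arcs meet in threes at equal angles; see \cite{BR}, \cite{MNT} and the survey \cite{MNPS}. One of the simplest networks with a loop is the symmetric lens. It consists of an arc in the upper half-plane, the mirror image of that arc, and two half-lines.

Schn\"urer et al.\ \cite{SS} proved that a convex lens contracts to a point and that its shape tends to a self-similar profile $\gh$. Graphs with general contact angles were treated by Chen and Guo \cite{CG11}. Bellettini and Novaga \cite{BN} removed the convexity assumption, as Grayson \cite{Gr} had done for the theorem of Gage and Hamilton \cite{GH} on closed curves. Their proof treats type I and type II singularities separately. It uses the Abresch--Langer curves for the former, and a Harnack inequality and the classification of eternal solutions for the latter. The later analysis of networks with two triple junctions in \cite{MNP} relies on a multiplicity-one theorem, local regularity theorems and a classification of shrinking networks. For arcs meeting the boundary orthogonally, see \cite{LZ} and \cite{BS}.

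The purpose of this note is to prove the theorem of \cite{BN} without any of these tools. The statement below collects Theorems \ref{th:chord}, \ref{th:rate} and \ref{th:conv}; the notation is explained in Section \ref{sec:not}.

\begin{thm}\label{th:main}
Let $\inidat$ satisfy the compatibility assumption {\rm (A)} and the embeddedness assumption {\rm (E)}, and set $T=\frac{3}{4\pi}|E(\inidat)|$. Then problem \eqref{eq:flow} has an embedded solution $\gamma\in\C^{2,1}([0,1]\times[0,T);\R^2)$, and there is a constant $C=C(\inidat)$ such that
\begin{equation}\label{eq:main}
L(\gamma(t))\le C\sqrt{2(T-t)},\qquad
\|\kappa_{\gamma(t)}\|_{L^\infty}\le\frac{C}{\sqrt{2(T-t)}},\qquad t\in[0,T).
\end{equation}
In particular $L(\gamma(t))$ and $|E(\gamma(t))|$ tend to zero as $t\to T^-$. There is $\overline t<T$ such that, for $t\in[\overline t,T)$, the region $E(\gamma(t))$ is uniformly convex and \eqref{eq:main} holds with an absolute constant. Finally, for some point $P$ of the horizontal axis,
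\[
\frac{\gamma(t)-P}{\sqrt{2(T-t)}}\to\gh\quad\text{in }\C^2([0,1];\R^2)\text{ as }t\to T^-.
\]
\end{thm}

The starting point is that the parameter $x$, the height $y$ and the tangent angle $\theta$ satisfy the same linear equation, with constant boundary values. Comparing them shows that, near the junctions, the curve is almost straight at the scale of its maximal height $H(t)$. This supplies the boundary data for a chord-arc estimate, which gives $|\kappa|\le C/H$. The flow therefore continues until $H\to0$. By the same linear comparison the curve is by then a graph, and one more maximum principle gives $H\ge c\sqrt{T-t}$ and $L\le C\sqrt{T-t}$. The rescaled curves are thus compact, and Huisken's monotonicity formula \cite{Hu90} identifies their limit.

Two of these arguments are borrowed. The interior computation in the chord-arc estimate is due to Andrews and Bryan \cite{AB}, who refined Huisken's distance comparison \cite{Hu98}; our comparison function is the infinite-length limit of theirs. The lower bound on $H$ is a version, for vertical cuts only, of Hamilton's isoperimetric estimate \cite{Ha} (see also \cite{AB2}, and \cite{MNT}, \cite{BN} for networks). What we add is the linear comparison, which makes both arguments available in the presence of junctions. Besides textbook parabolic theory, we quote only the uniqueness of $\gh$, which \cite{BN} also quotes.

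The last section contains two examples concerning the formulation. The constant in \eqref{eq:main}, called absolute in \cite{BN}, can be absolute only near $T$. Also, the ordering of the endpoints in (E), which is implicit in \cite{BN}, is necessary.

\section{Notation}\label{sec:not}

For a family of regular curves $\gamma(t)=\gamma(\cdot,t)=(\gamma_1,\gamma_2):[0,1]\to\R^2$ we write:
\begin{itemize}
\item[-] $s$ for the arclength measured from $x=0$, and $L=L(\gamma(t))$ for the length;
\item[-] $\tau=\gamma_s=(\cos\theta,\sin\theta)$ with $\theta$ continuous, $\nu=(-\sin\theta,\cos\theta)$, and $\kappa=\theta_s$;
\item[-] $y=\gamma_2$ and $H(t)=\max_x y(x,t)$;
\item[-] $\alpha=\pi/3$.
\end{itemize}
The letters $c,C$ denote positive constants independent of time.

\subsection{The evolution problem}
The upper arc of the lens solves
\begin{equation}\label{eq:flow}
\begin{cases}
\gamma_t=\gamma_{xx}/|\gamma_x|^2,\qquad \gamma(0)=\inidat,\\
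y(0,t)=y(1,t)=0,\\
\tau(0,t)=\big(\tfrac12,\tfrac{\sqrt3}2\big),\qquad
\tau(1,t)=\big(\tfrac12,-\tfrac{\sqrt3}2\big).
\end{cases}
\end{equation}
We always assume:
\begin{itemize}
\item[(A)] $\inidat\in\C^2([0,1];\R^2)$ is regular, satisfies the boundary conditions in \eqref{eq:flow}, and $(\inidat_2)_{xx}=0$ at $x=0,1$;
\item[(E)] $\inidat$ is injective, $\inidat_2>0$ in $(0,1)$, and $\inidat_1(0)<\inidat_1(1)$.
\end{itemize}
The last condition in (A) is the second order compatibility condition, which any $\C^{2,1}$ solution must satisfy. For a curve as in (E), $E(\gamma)$ is the region bounded by $\gamma$ and its mirror image.

Normalize $\theta(0,t)=\alpha$. Apply the theorem of turning tangents to $\inidat$, closed up by a segment of the axis. The two corners each contribute $-2\pi/3$ to the total $-2\pi$, so $\theta(1,0)=-\alpha$. By continuity $\theta(1,t)=-\alpha$ for all $t$.

Write $\gamma_t=\kappa\nu+\lambda\tau$, where $\lambda=|\gamma_x|_x/|\gamma_x|^2$. Differentiating in $s$ gives
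\begin{equation}\label{eq:evol}
\theta_t=\theta_{ss}+\lambda\theta_s,\qquad \partial_t(ds)=(\lambda_s-\kappa^2)\,ds.
\end{equation}
The endpoints move horizontally, so
\begin{equation}\label{eq:ends}
\partial_t\gamma_1=2\lambda,\qquad \kappa=\mp\sqrt3\,\lambda\qquad\text{at $x=0$ and $x=1$ respectively.}
\end{equation}

\subsection{Short time existence}\label{sub:short}
Under (A), problem \eqref{eq:flow} has a $\C^{2,1}$ solution for a short time, and such solutions are smooth for $t>0$. This is standard (compare \cite{BR}, \cite{MNT}); here is the reduction to the general theory.

Put $\chi=(1-2x)/\sqrt3$ and $w=\gamma_1-\chi y$. For $u=(w,y)$ the problem reads
\[
u_t=\mathcal F(u):=|\gamma_x|^{-2}(w_{xx}+2\chi'y_x,\ y_{xx}),\qquad w_x=y=0\ \text{ at }x=0,1.
\]
Let $X=\C^0([0,1];\R^2)$ and let $D$ be the space of $\C^2$ pairs satisfying these boundary conditions. On the open subset of $D$ where $\gamma_x\neq0$, the map $\mathcal F$ is smooth with values in $X$. Its derivative is $|\gamma_x|^{-2}\partial_x^2$ plus lower order terms, hence is sectorial in $X$ with domain $D$. For such a map, \cite[Theorem 8.1.1]{Lu} provides a local solution in $\C^0([0,t'];D)\cap\C^1([0,t'];X)$ whenever $\mathcal F(u(0))$ lies in the closure of $D$ in $X$. This is the last condition in (A). Smoothness for $t>0$ follows by iterating Schauder estimates in the two scalar problems.

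From now on $\gamma$ is a solution that cannot be extended, and $[0,T)$ is its interval of existence.

\subsection{The self-similar profile}\label{sub:shrinker}
Suppose that a curve satisfies the boundary conditions in \eqref{eq:flow}, has total curvature $-2\alpha$, and solves
\begin{equation}\label{eq:shrinker}
\kappa+\langle\gamma,\nu\rangle=0.
\end{equation}
Then $\kappa_s=\kappa\langle\gamma,\tau\rangle$, so $\kappa e^{-|\gamma|^2/2}$ is a constant, necessarily negative. The curve is therefore the graph of a positive, uniformly concave function. By \cite[Theorem 1.2]{SS} (see also \cite{CG07}) there is exactly one such curve, up to reparametrization. We call it $\gh$, and parametrize it so that its tangent angle at $x$ is $\alpha(1-2x)$.

\section{Linear estimates}

For any function $F$ we have $F_{xx}/|\gamma_x|^2=F_{ss}+\lambda F_s$. Hence, by \eqref{eq:flow} and \eqref{eq:evol}, the four functions $1$, $x$, $y$, $\theta$ all solve
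\begin{equation}\label{eq:heat}
F_t=F_{xx}/|\gamma_x|^2,
\end{equation}
and their boundary values do not depend on time.

\begin{lem}\label{lem:lin}
The function $H$ is positive and nonincreasing, and there is $K\ge1$ such that on $[0,1]\times[0,T)$
\begin{gather}
|\theta-\alpha|\le Kx,\qquad |\theta+\alpha|\le K(1-x),\label{eq:l1}\\
|\theta-\alpha(1-2x)|\le Ky,\label{eq:l2}\\
K^{-2}H(t)\min(x,1-x)\le y\le Kx(1-x).\label{eq:l3}
\end{gather}
\end{lem}

\begin{proof}
By (A) and (E) we can choose $K$ so that \eqref{eq:l1}, \eqref{eq:l2} and
\[
K^{-1}x(1-x)\le y\le Kx(1-x)
\]
hold at $t=0$. The maximum principle for \eqref{eq:heat} preserves \eqref{eq:l1}, \eqref{eq:l2} and $0\le y\le Kx(1-x)$, since $x(1-x)$ is a supersolution. It also shows that $H$ is nonincreasing. We have $H>0$ because $y_x(0,t)>0$.

On the triangle $0\le p\le q\le1$ consider $U=y(p,t)-K^{-2}p\,y(q,t)$. It solves
\[
U_t=|\gamma_x(p,t)|^{-2}U_{pp}+|\gamma_x(q,t)|^{-2}U_{qq}.
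\]
It is nonnegative on the three sides $p=0$, $q=1$, $p=q$. It is also nonnegative at $t=0$, where $K^{-2}p\,y(q,0)\le K^{-1}p(1-p)$. Hence $U\ge0$. Taking for $q$ a maximum point of $y(\cdot,t)$ gives $y\ge K^{-2}Hx$ to the left of $q$. Symmetrically, $y\ge K^{-2}H(1-x)$ to its right.
\end{proof}

The next lemma is routine regularity theory. Set $z=s/L\in[0,1]$, and write $\widehat F$ for $F$ regarded as a function of $z$ and time. Thus $\widehat x(\cdot,t)$ is the inverse of $x\mapsto z$. We state the lemma at unit scale; parabolic rescaling preserves \eqref{eq:flow} and leaves $x$, $z$, $\theta$ unchanged. Fix $\beta=1/2$.

\begin{lem}\label{lem:reg}
Suppose that a solution satisfies $M^{-1}\le L\le M$ and $|\kappa|\le M$ for $0<t<2$. Then $|L'|$, and the norms of $\widehat\theta$ and $\widehat x$ in $\C^{2+\beta,1+\beta/2}([0,1]\times[1,2))$, are bounded in terms of $M$.
\end{lem}

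\begin{proof}
By \eqref{eq:evol} we have $s_t=\lambda-\lambda(0,t)-\int_0^s\kappa^2ds$. So \eqref{eq:heat} becomes
\[
\widehat F_t=L^{-2}\widehat F_{zz}+B\widehat F_z,\qquad
B=\frac1L\Big(\lambda(0,t)+\int_0^{zL}\kappa^2ds+zL'\Big),
\]
where $L'=\lambda(1,t)-\lambda(0,t)-\int_0^L\kappa^2ds$. By \eqref{eq:ends}, $L'$ and $B$ are bounded. The solutions $\widehat\theta$ and $\widehat x$ are bounded and have constant Dirichlet data. The $W^{2,1}_q$ estimates \cite[Chapter IV]{LSU}, with $q$ large, then bound $\widehat\theta_z$ in $\C^{\beta,\beta/2}$ for $t\ge1/2$. Hence $\kappa=\widehat\theta_z/L$ and $B$ are bounded in the same space, and the Schauder estimates give the result.
\end{proof}

\section{Embedded nonconvex initial data: the curvature bound}

For $0\le p\le q\le1$ let $d=|\gamma(q,t)-\gamma(p,t)|$ and $\ell=s(q,t)-s(p,t)$. For $a>0$ set
\[
\phi_a(\ell)=a\arctan(\ell/a).
\]
Then $\phi_a<2a$, and for $\ell>0$
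\begin{equation}\label{eq:phi}
\phi_a'=\frac1{1+\ell^2/a^2}\in(0,1),\qquad \ell\phi_a''=-2\phi_a'(1-\phi_a').
\end{equation}

\begin{thm}\label{th:chord}
There is $\eps>0$ such that $d\ge\phi_{\eps H(t)}(\ell)$ for all $p\le q$ and all $t\in[0,T)$. In particular $\gamma(t)$ satisfies {\rm (E)}, and
\begin{equation}\label{eq:kH}
|\kappa|\le \frac{\sqrt8}{\eps H(t)}.
\end{equation}
\end{thm}

\begin{proof}
We use the following observation twice. Project a chord on the initial tangent of its arc, and recall that $\cos u\ge(1+u^2)^{-1}$ for $|u|\le1$. This gives
\begin{equation}\label{eq:straight}
|\theta-\theta(p,t)|\le\min\Big(1,\frac{s-s(p,t)}a\Big)\ \text{ on }[p,q]
\quad\Longrightarrow\quad d\ge\phi_a(\ell).
\end{equation}

\step1 The initial time.

Let $k=\max|\kappa(\cdot,0)|>0$ and $a\le1/k$. If $\ell\le1/k$, then \eqref{eq:straight} applies. If $\ell\ge1/k$, then $d$ has a positive lower bound, because $\inidat$ is injective. So there is $a_0>0$ such that $d\ge\phi_a(\ell)$ at $t=0$ for all $a\le a_0$.

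Set
\[
\delta=\frac{\pi}{12K},\qquad r(t)=\frac{\delta H(t)}{K^2},\qquad
\eps=\min\Big(\frac{a_0}{H(0)},\frac{\delta}{8K^2}\Big).
\]
Let $[0,T_e)$ be the largest initial subinterval of $[0,T)$ of this form on which $\gamma(t)$ is injective. Injectivity of a regular arc is an open condition in $\C^1$, so $T_e>0$. For $t<T_e$ we have $\gamma_1(0,t)<\gamma_1(1,t)$ by continuity.

Fix $t_1<T_e$, and put $a=\eps H(t_1)$ and $\phi=\phi_a$. Since $H$ is nonincreasing, $a\le a_0$ and $a\le r(t)/8$ on $[0,t_1]$. We claim that $Z:=d-\phi(\ell)\ge0$ for $t\le t_1$. This holds for $t=0$ and for $p=q$.

\step2 We have $Z\ge0$ if $p=0$ or $q=1$.

By symmetry assume $p=0$. On $[0,\delta]$, \eqref{eq:l1} and \eqref{eq:l3} give
\[
|\theta-\alpha|\le\frac\pi{12},\qquad
|\theta-\alpha|\le Kx\le\frac{K^3y}{H}\le\frac yr\le\frac sa .
\]
So \eqref{eq:straight} settles the case $q\le\delta$.

For $q>\delta$ it suffices to show $d\ge r/4$, because $r/4\ge2a>\phi$. This is clear if $y(q,t)\ge r$, which by \eqref{eq:l3} includes all $q\in[\delta,1-\delta]$. There remains the case $q>1-\delta$ with $y(q,t)<r$.

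By \eqref{eq:l1}, $\theta\in[\frac\pi4,\frac{5\pi}{12}]$ on $[0,\delta]$ and $-\theta\in[\frac\pi4,\frac{5\pi}{12}]$ on $[1-\delta,1]$. Both end arcs reach height $r$. Below that height they are therefore graphs $\gamma_1=g_0(y)$ and $\gamma_1=g_1(y)$ over $[0,r]$, with $g_0'\ge\cot\frac{5\pi}{12}>\frac14$ and $g_1'<0$. They are disjoint and $g_0(0)<g_1(0)$, so $g_0(r)<g_1(r)$. Hence
\[
\gamma_1(q,t)\ge g_1(r)>g_0(r)\ge\gamma_1(0,t)+r/4 ,
\]
and $d\ge r/4$.

\step3 $Z$ has no negative minimum.

We follow \cite{AB}. A negative minimum over $t\le t_1$ would be attained at a point with $0<p<q<1$ and $t>0$. There $d>0$ and $Z_t\le0$. Let $\omega=(\gamma(q,t)-\gamma(p,t))/d$, and let subscripts $p,q$ on $\tau,\nu,\kappa$ denote evaluation. The first order conditions are
\[
\langle\omega,\tau_p\rangle=\langle\omega,\tau_q\rangle=\phi'.
\]
They cancel the terms containing $\lambda$ in $Z_t$, and leave
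\[
Z_t=N+\phi'\int_p^q\kappa^2ds,\qquad N:=\langle\omega,\kappa_q\nu_q-\kappa_p\nu_p\rangle .
\]
They also show that the components of $\tau_p$ and $\tau_q$ orthogonal to $\omega$ are either equal or opposite.

{\it Case 1}: $\tau_p=\tau_q$. Move both points forward at unit speed. The second derivative of $Z$ is $N$, so $N\ge0$. The arc is not a segment, since $\langle\omega,\tau_p\rangle<1$. Thus $Z_t>0$.

{\it Case 2}: $\tau_p+\tau_q$ is parallel to $\omega$. Move the points apart at unit speed. The second derivative of $Z$ is $N-4\phi''$, so $N\ge4\phi''$. The two tangents form an angle $2\vartheta$, where $\cos\vartheta=\phi'$. By the Cauchy--Schwarz inequality,
\[
\ell\int_p^q\kappa^2ds\ge4\vartheta^2>8(1-\phi').
\]
Thus $Z_t>4\phi''+8\phi'(1-\phi')/\ell=0$, by \eqref{eq:phi}.

Both cases contradict $Z_t\le0$, and the claim follows.

\medskip
Taking $t=t_1$ proves the estimate on $[0,T_e)$. If $T_e<T$, the estimate persists at $T_e$, so $\gamma(t)$ is injective at $T_e$ and slightly later. This is impossible, so $T_e=T$. Together with \eqref{eq:l3}, this gives (E). Finally, compare the expansions
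\[
d=\ell-\frac{\kappa^2}{24}\ell^3+o(\ell^3),\qquad \phi_a(\ell)=\ell-\frac{\ell^3}{3a^2}+o(\ell^3)
\]
as $q\to p$ to obtain \eqref{eq:kH}.
\end{proof}

The area $A(t)=\frac12|E(\gamma(t))|=\int_0^1y\,\partial_x\gamma_1\,dx$ satisfies $A'=\int\kappa\,ds=-2\alpha$. Hence
\begin{equation}\label{eq:area}
A(t)=2\alpha(T^*-t),\qquad T\le T^*:=\frac{3|E(\inidat)|}{4\pi}.
\end{equation}

\begin{prop}\label{prop:H}
$H(t)\to0$ as $t\to T^-$.
\end{prop}

\begin{proof}
Otherwise $H\ge c$, so $L\ge2c$, and $\kappa$ is bounded by \eqref{eq:kH}. The components of $\gamma_x$ solve $G_t=(|\gamma_x|^{-2}G_x)_x$. At the endpoints $|\gamma_x|=\frac2{\sqrt3}|y_x|\le 2K$ by \eqref{eq:l3}. The maximum principle therefore bounds $|\gamma_x|$, and hence $L$.

Now Lemma \ref{lem:reg} applies up to time $T$. It shows that $\widehat x_z=L/|\gamma_x|$ lies between two positive constants, and that $\gamma_x$ is bounded in $\C^{1+\beta}$. In particular $\gamma_t$ is bounded. So $\gamma(t)$ converges in $\C^2$, as $t\to T^-$, to a curve satisfying (A). By Section \ref{sub:short} the solution extends beyond $T$, a contradiction.
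\end{proof}

\section{Embedded nonconvex initial data: the asymptotic shape}

\begin{thm}\label{th:rate}
We have $T=T^*$ and $H(t)\ge c\sqrt{T-t}$, and \eqref{eq:main} holds.
\end{thm}

\begin{proof}
By \eqref{eq:l2} and Proposition \ref{prop:H} there is $t_0\in(0,T)$ such that $|\theta|\le5\pi/12$ for $t\ge t_0$. For these times $\gamma(t)$ is the graph of a function $f(\xi,t)$ over an interval $[\xi_0(t),\xi_1(t)]$, with $L\le4(\xi_1-\xi_0)$ and
\[
f_t=\frac{f_{\xi\xi}}{1+f_\xi^2}=(\arctan f_\xi)_\xi .
\]
Put $\sigma=T^*-t$ and $m(\xi,t)=\int_{\xi_0(t)}^\xi f\,d\xi'-\alpha\sigma$. By \eqref{eq:area}, $m$ increases from $-\alpha\sigma$ to $\alpha\sigma$, and the boundary conditions give
\[
m_\xi=f,\qquad m_t=\arctan f_\xi .
\]
We claim that, for some $\eta\in(0,\frac12]$,
\begin{equation}\label{eq:iso}
W:=f^2-\frac\eta\sigma(\alpha^2\sigma^2-m^2)\ge0,\qquad t\in[t_0,T).
\end{equation}
At $t=t_0$ both $f^2$ and $\alpha^2\sigma^2-m^2$ are positive in the interior and vanish exactly to second order at the endpoints. So we can choose $\eta$ with $W(\cdot,t_0)\ge0$. Moreover $W=0$ at the endpoints for all $t$.

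If \eqref{eq:iso} fails, then $W$ has a negative minimum over some time interval $[t_0,t_1]$, at a point where $W_\xi=0$, $W_{\xi\xi}\ge0$ and $W_t\le0$. Since $W_\xi=2f(f_\xi+\eta m/\sigma)$, at that point
\[
f_\xi=-\eta m/\sigma,\qquad f_{\xi\xi}\ge-\eta f/\sigma .
\]
Hence $f_t\ge-\eta f/\sigma$ and $mm_t\ge-\eta m^2/\sigma$. Also $f^2<\eta\alpha^2\sigma$, because $W<0$. Therefore
\[
W_t=2ff_t+\eta\Big(\alpha^2+\frac{m^2}{\sigma^2}+\frac{2mm_t}{\sigma}\Big)
>\eta(1-2\eta)\Big(\alpha^2+\frac{m^2}{\sigma^2}\Big)\ge0 .
\]
This contradiction proves \eqref{eq:iso}.

At the point where $m=0$, \eqref{eq:iso} gives $H^2\ge\eta\alpha^2(T^*-t)$. Proposition \ref{prop:H} then forces $T=T^*$, and \eqref{eq:kH} gives the curvature bound in \eqref{eq:main}. The length bound follows from \eqref{eq:iso} as well:
\[
\xi_1-\xi_0=\int_{-\alpha\sigma}^{\alpha\sigma}\frac{dm}{f}
\le\sqrt{\frac\sigma\eta}\int_{-\alpha\sigma}^{\alpha\sigma}\frac{dm}{\sqrt{\alpha^2\sigma^2-m^2}}
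=\pi\sqrt{\frac{T-t}\eta}.
\]
On $[0,t_0]$ all the bounds hold by continuity.
\end{proof}

By \eqref{eq:ends} and \eqref{eq:main}, the endpoint $\gamma(0,t)$ has speed at most $C/\sqrt{T-t}$. It therefore converges to a point $P$ of the axis, and the length bound gives $|\gamma-P|\le C\sqrt{T-t}$. Set
\[
\rt=-\frac12\log(T-t),\qquad \widetilde\gamma(\rt)=\frac{\gamma(t)-P}{\sqrt{2(T-t)}},
\]
and use tildes for the quantities attached to $\widetilde\gamma$.

\begin{thm}\label{th:conv}
As $\rt\to+\infty$, $\widetilde\gamma(\rt)\to\gh$ in $\C^2([0,1];\R^2)$. Consequently there is $\overline t<T$ such that, on $[\overline t,T)$, the region $E(\gamma(t))$ is uniformly convex and \eqref{eq:main} holds with an absolute constant.
\end{thm}

\begin{proof}
Let $\Gamma(z,\rt)$ be the curve $\widetilde\gamma(\rt)$ parametrized by $z$, so that $\Gamma_z=\widetilde L(\cos\widehat\theta,\sin\widehat\theta)$.

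\step1 Compactness.

By Theorem \ref{th:rate} and $L\ge2H$, we have $c\le\widetilde L\le C$ and $|\widetilde\kappa|\le C$. For $t_1$ near $T$, apply Lemma \ref{lem:reg} on the interval $(t_1-2(T-t_1),t_1)$, rescaled to length $2$. It shows that, for large $\rt$, the functions $\widehat\theta$ and $\widehat x$ are bounded in $\C^{2+\beta}([0,1])$, and that $\widehat\theta$ and $\widetilde L$ are Lipschitz in $\rt$. The endpoint $\Gamma(0,\rt)$ is bounded, and it is Lipschitz in $\rt$ by \eqref{eq:ends}. Hence $\rt\mapsto\Gamma(\cdot,\rt)$ is bounded in $\C^3$ and Lipschitz into $\C^0$. By interpolation it is uniformly continuous into $\C^2$.

\step2 Identification of the limit.

We use the monotonicity formula of \cite{Hu90}, with a term accounting for the half-lines. Let $\rho=e^{-|\widetilde\gamma|^2/2}$ and
\[
\Phi(\rt)=\int_{\widetilde\gamma}\rho\,d\widetilde s-\frac12\int_{\widetilde\gamma_1(0,\rt)}^{\widetilde\gamma_1(1,\rt)}e^{-\xi^2/2}\,d\xi\ \ge\ -\sqrt{\pi/2}.
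\]
The velocity $V=\widetilde\gamma_\rt$ has normal component $\widetilde\kappa+\langle\widetilde\gamma,\nu\rangle$. The first variation formula gives
\[
\frac d{d\rt}\int_{\widetilde\gamma}\rho\,d\widetilde s=-\mathcal D(\rt)+\big[\rho\langle V,\tau\rangle\big]_{x=0}^{x=1},
\qquad
\mathcal D:=\int_{\widetilde\gamma}\rho\,\big(\widetilde\kappa+\langle\widetilde\gamma,\nu\rangle\big)^2d\widetilde s .
\]
At the endpoints $V$ is horizontal, so $\langle V,\tau\rangle=V_1/2$. Hence $\Phi'=-\mathcal D$, and $\mathcal D$ is integrable. It is uniformly continuous by Step 1, so $\mathcal D\to0$.

Every $\C^2$ limit point of $\Gamma(\cdot,\rt)$ therefore solves \eqref{eq:shrinker}. It also satisfies the boundary conditions and has total curvature $-2\alpha$. By Section \ref{sub:shrinker}, it is the constant speed parametrization $\Gamma^{\rm h}$ of $\gh$. Thus $\Gamma(\cdot,\rt)\to\Gamma^{\rm h}$ in $\C^2$.

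\step3 Convergence of the parametrization.

Let $\theta^{\rm h}(z)$ be the tangent angle of $\Gamma^{\rm h}$. The map $\psi=(\alpha-\theta^{\rm h})/(2\alpha)$ is a smooth diffeomorphism of $[0,1]$, and $\Gamma^{\rm h}\circ\psi^{-1}=\gh$ by our choice of parametrization. By \eqref{eq:l2},
\[
\big|\widehat x-(\alpha-\widehat\theta\,)/(2\alpha)\big|\le KH/(2\alpha)\to0 .
\]
So $\widehat x\to\psi$ uniformly, and in $\C^2$ by Step 1. The inverses then converge in $\C^2$ too, and $\widetilde\gamma=\Gamma\circ\widehat x^{\,-1}\to\gh$ in $\C^2$.

\medskip
In particular $\widetilde L\to L(\gh)$, and $\widetilde\kappa\to\kappa_{\gh}<0$ uniformly. For $t$ near $T$, the curve $\gamma(t)$ is therefore the graph of a uniformly concave function, and \eqref{eq:main} holds with $C=1+\max\big(L(\gh),\|\kappa_{\gh}\|_{L^\infty}\big)$.
\end{proof}

\section{Examples}

\subsection{Example 1}
The constant in \eqref{eq:main} cannot be absolute on all of $[0,T)$. Let $\inidat(x)=(x,\overline f(x))$, where $\overline f$ is smooth, vanishes at $0$ and $1$, is affine with slopes $\sqrt3$ and $-\sqrt3$ near these points, and satisfies $0<\overline f\le\mu$ in between. Then (A) and (E) hold, $L(\inidat)\ge1$, and $T\le3\mu/(2\pi)$. So $L(\inidat)/\sqrt{2T}\to+\infty$ as $\mu\to0$.

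\subsection{Example 2}
The ordering of the endpoints in (E) cannot be dropped. If $\inidat_1(0)>\inidat_1(1)$, the enclosed region has interior angle $4\pi/3$ at both junctions. These angles persist as long as the curve is embedded, so the region does not become convex. Up to a reflection, this is the double bubble of \cite[Example 2]{BN}.

\end{document}
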